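\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\trace}{\mathrm{trace}}
\newcommand{\BIC}{\mathrm{BIC}}
\newcommand{\X}{\mathbf{X}}
\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of Consistency of the Extended BIC\\
for Gaussian Graphical Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The extended Bayesian information criterion is a standard tool for
  choosing the graph in a Gaussian graphical model. Foygel and Drton
  proved that it is consistent over decomposable graphs when the numbers
  of nodes and edges grow with the sample size. We give a short,
  self-contained proof of their theorem, based on one exponential moment
  of the likelihood ratio in an ordinary linear regression. The proof
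  needs no Taylor expansion of the likelihood, no chi-square tail
  inequalities, and no distribution theory for nested graphical models.
  It also shows that their bound on the variances of the nodes can be
  dropped.
\end{abstract}

\section{Introduction}

A Gaussian graphical model on $p$ variables is specified by a set $E$ of
edges, which lists the off-diagonal positions where the inverse
covariance matrix may be non-zero \cite{lauritzen}. To estimate the edge
set from $n$ independent observations, Foygel and Drton \cite{fd}
proposed minimizing the extended Bayesian information criterion
\begin{equation}\label{eq:ebic}
  \BIC_\gamma(E)=-2\hat l(E)+a|E|,\qquad a=\log n+4\gamma\log p,
\end{equation}
where $\hat l(E)$ is the largest log-likelihood attained in the model.
The criterion adapts one developed for regression in
\cite{bogdan,chen}. The main theorem of \cite{fd} says that, among
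decomposable graphs with at most $q$ edges, it finds the true graph with
probability tending to one, even if $p$ and $q$ grow with $n$.

The proof in \cite{fd} uses two separate sets of tools. Graphs that miss
a true edge are treated by a Taylor expansion of the likelihood, with
bounds on the score derived from chi-square tail inequalities. Graphs
that contain the true graph are treated with results of Porteous
\cite{porteous} and Eriksen \cite{eriksen}, which express the likelihood
ratio of nested decomposable models through independent Beta variables
and compare these with chi-square variables. Related Bayesian results,
under different assumptions, appear in \cite{niu,lee}. The analysis in
\cite{niu} passes between decomposable graphs one edge at a time.

We keep the division into two kinds of graphs, but base both cases on the
same calculation for a single regression. The only graph theory required
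is that a decomposable graph has a perfect ordering. The delicate case is
that of a graph containing the true one, where the bound must depend on
the number of \emph{added} edges alone. We handle it by computing an
exponential moment for each of the two graphs separately and dividing.
The errors in the two moments need not cancel, because the signal
strength condition of \cite{fd} already bounds the degrees in the true
graph.

The individual devices are classical. Decomposable models were written as
recursive regressions by Wermuth \cite{wermuth}, and simultaneous control
of nodewise regressions is used for directed graphs in \cite{vdg,aragam}.
Finding the moments of a ratio as a ratio of moments is an old device
\cite{conniffe}, often justified by completeness and Basu's theorem
\cite{basu}. The exact formula it produces here is a moment form of the
result in \cite{porteous,eriksen}. Expansions of such gamma-function
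moments in growing dimension appear, for example, in \cite{jiang}.
Finally, applying Markov's inequality to the square root of a likelihood
ratio is familiar from \cite{chernoff,barron}.

\section{Consistency of the extended BIC}

\subsection{Notation and definitions}

The rows of the $n\times p$ data matrix $\X$ are independent draws from
$N(0,\Theta_0^{-1})$, and $\X_A$ denotes the columns indexed by a set
$A$. With $S=\X^T\X/n$, the log-likelihood is
\begin{equation}\label{eq:loglik}
  l_n(\Theta)=\frac n2\left[\log\det\Theta-\trace(S\Theta)\right].
\end{equation}
The \emph{model} $E$ consists of all positive definite $\Theta$ whose
off-diagonal entries vanish outside $E$, and $\hat l(E)$ is the maximum
of $l_n$ over this set. Below we have $p=o(n)$, so we may assume that
$\X$ has rank $p$. All these maxima are then finite.

Let $E_0$ be the set of edges at which $\Theta_0$ is non-zero. Write
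$\theta_0$ for the smallest absolute value of $\Theta_0$ on these edges,
$\lambda_{\max}$ for the largest eigenvalue of $\Theta_0$, and
\[
  \rho=\theta_0/\lambda_{\max}\in(0,1],
\]
with the convention $\rho=1$ if $E_0$ is empty. Let $\mathcal E$ be the
collection of decomposable edge sets of size at most $q$.

\subsection{Main result}

The numbers $\kappa>0$ and $\gamma$ are fixed, while $p$, $q$ and
$\Theta_0$ may depend on $n$. As $n\to\infty$, assume
\begin{equation}\label{eq:cond}
  \left\{\begin{array}{l}
    E_0\in\mathcal E,\\
    p=O(n^\kappa),\quad p\to\infty,\\
    \gamma_0=\gamma-(1-\frac1{4\kappa})>0,\\
    (p+2q)\log p=o(n\rho^2).
  \end{array}\right.
\end{equation}
These are the conditions of \cite{fd}, without their requirement that
$\lambda_{\max}\max_j(\Theta_0^{-1})_{jj}$ be bounded. In \cite{fd} the
second line is taken to mean that $\log_n p\to\kappa$; see the last
paragraph of Section~5 there. In place of this convention we need only
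\begin{equation}\label{eq:logn}
  \log n=o(n\rho^2).
\end{equation}
This follows from the last line of (\ref{eq:cond}) whenever $p\ge\log n$,
and in particular when $\log_n p\to\kappa$. For arbitrarily slowly
growing $p$, conditions (\ref{eq:cond}) alone do not give consistency, as
an example in Section~\ref{sec:disc} shows.

\begin{mtheorem}
  Under (\ref{eq:cond}) and (\ref{eq:logn}), the probability that $E_0$
  is the unique minimizer of $\BIC_\gamma$ over $\mathcal E$ tends to $1$.
\end{mtheorem}

The theorem follows from two comparisons of likelihoods, both proved in
Section~\ref{sec:proofs}. The first says that omitting true edges loses
more in likelihood than it saves in penalty.

\begin{theorem}\label{thm:under}
  Under (\ref{eq:cond}) and (\ref{eq:logn}), with probability tending to
  $1$, every $E\in\mathcal E$ with $E\not\supseteq E_0$ satisfies
  \[
    l_n(\Theta_0)-\hat l(E)>\frac a2\,|E_0\setminus E|.
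  \]
\end{theorem}

The second limits what can be gained by adding false edges.

\begin{theorem}\label{thm:over}
  Under (\ref{eq:cond}), with probability tending to $1$, every
  $E\in\mathcal E$ with $E\supsetneq E_0$ satisfies
  \[
    \hat l(E)-\hat l(E_0)<(2+\gamma_0)\,|E\setminus E_0|\log p.
  \]
\end{theorem}

\begin{proof}[Proof of the Main Theorem]
  Since $p=O(n^\kappa)$, for large $n$ we have
  \[
    a\ge(\kappa^{-1}+4\gamma)\log p-O(1)
     =4(1+\gamma_0)\log p-O(1)\ge 2(2+\gamma_0)\log p.
  \]
  Suppose that the conclusions of both theorems hold, and let
  $E\in\mathcal E$ differ from $E_0$. Then
  \[
    \BIC_\gamma(E)-\BIC_\gamma(E_0)
    =2[\hat l(E_0)-\hat l(E)]+a|E\setminus E_0|-a|E_0\setminus E|.
  \]
  If $E\supsetneq E_0$, this is positive by Theorem~\ref{thm:over}.
  Otherwise it is positive by Theorem~\ref{thm:under}, because
  $\hat l(E_0)\ge l_n(\Theta_0)$.
\end{proof}

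\section{Discussion}\label{sec:disc}

The Main Theorem has the same threshold for $\gamma$ and the same sample
size requirement as in \cite{fd}. Since it places no bound on the
variances, it also covers examples such as $p$ steps of a standard
Gaussian random walk. There the graph is a chain and $\rho\ge1/4$, but
the largest variance is $p$. Two further results of \cite{fd} are not
needed for the Main Theorem and are not reproved here. Their version of
Theorem~\ref{thm:under} allows non-decomposable $E$, and they give
finite-sample bounds with explicit constants.

To see that (\ref{eq:logn}) cannot simply be deleted, take
$\gamma=\kappa=q=1$ and $p=\lfloor\log\log n\rfloor$. Let $\Theta_0$ have
unit diagonal and the single edge $\{1,2\}$, with
$n\theta_0^2=\sqrt{\log n}$. Then (\ref{eq:cond}) holds, and so does the
variance bound of \cite{fd}. The sample correlation
$R=S_{12}/\sqrt{S_{11}S_{22}}$ satisfies $|R|=\theta_0+O_P(n^{-1/2})$, so
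\[
  2[\hat l(E_0)-\hat l(\emptyset)]=-n\log(1-R^2)=O_P(\sqrt{\log n}).
\]
As $a\ge\log n$, the criterion prefers the empty graph to $E_0$ with
probability tending to $1$.

\section{Proofs}\label{sec:proofs}

Throughout this section (\ref{eq:cond}) holds and $n$ is sufficiently
large.

\subsection{Preliminaries}

The nodes of a decomposable graph $E$ can be ordered so that, for each
node $v$, the set $\pa(v)$ of its earlier neighbors is complete
\cite[Proposition 2.17]{lauritzen}. Fix such an ordering for each $E$ and
put $r_v(E)=|\pa(v)|+1$, so that
\[
  \sum_v r_v(E)=p+|E|.
\]
By a \emph{regression} of $v$ on $A$ we mean a conditional law
$N(\beta^Tx_A,\sigma^2)$ for $x_v$, with arbitrary $\beta$ and
$\sigma^2>0$. The densities in model $E$ are exactly the products over
$v$ of regressions of $v$ on $\pa(v)$. Indeed, the exponent of such a
product couples two variables only if they lie in one of the complete
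sets $\{v\}\cup\pa(v)$. Conversely, for a density in the model, the
conditional law of the last variable given the others is a regression on
its neighbors. These form a complete set, so dividing by this factor
leaves a density in the model of the remaining graph, and induction
applies.

Under any centered normal distribution, the true conditional law of
variable $v$ given any set $A\not\ni v$ is a regression. Let $G_{v,A}$ be
the maximized log-likelihood for the regression of $v$ on $A$, minus its
value at this true law. Let $\Theta_E$ be the non-random member of model
$E$ whose factors are the true conditional laws of $v$ given $\pa(v)$.
Maximizing factor by factor gives
\begin{equation}\label{eq:sum}
  \hat l(E)-l_n(\Theta_E)=\sum_v G_{v,\pa(v)}.
\end{equation}
This identity holds whether or not the model $E$ is true. If it is true,
then $\Theta_E$ is the true parameter.

\begin{lemma}\label{lem:reg}
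  Fix $t\in(0,1)$ and let $r=|A|+1$. The conditional moment
  $\Ex[e^{tG_{v,A}}\mid\X_A]$ equals a number $\phi_t(r)$ that depends on
  neither $\X_A$ nor the true parameter. Uniformly in $1\le r\le p$,
  \[
    \phi_t(r)=(1-t)^{-r/2}\,e^{O(r^2/n)}.
  \]
\end{lemma}

\begin{proof}
  Put $d=|A|$ and $s=1-t$. We may assume $sn\ge2p$. Project the vector of
  standardized regression errors onto the column span of $\X_A$ and onto
  its orthogonal complement. Given $\X_A$, the squared lengths are
  independent variables $U\sim\chi^2_d$ and $V\sim\chi^2_{n-d}$, and
  least squares gives
  \[
    2G_{v,A}=U+V-n-n\log(V/n).
  \]
  By the gamma integral,
  \[
    \Ex\,e^{tU/2}=s^{-d/2},\qquad
    \Ex\big[e^{tV/2}V^{-tn/2}\big]
    =2^{-tn/2}s^{-(sn-d)/2}\,\frac{\Gamma((sn-d)/2)}{\Gamma((n-d)/2)}.
  \]
  Multiplying these together and by $(n/e)^{tn/2}$, we find
  \[
    \phi_t(r)=\frac{h(sn/2)}{h(n/2)},\qquad
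    h(x)=(e/x)^x\,\Gamma(x-d/2).
  \]
  For $x\ge r$ we have $\log(x-d/2)=\log x-d/(2x)+O(d^2/x^2)$, so
  Stirling's formula gives $h(x)=\sqrt{2\pi}\,x^{-r/2}e^{O(r^2/x)}$. The
  claim follows.
\end{proof}

Nested graphs may have different orderings, so their sums (\ref{eq:sum})
cannot be compared term by term. The next lemma avoids such a comparison.
It uses the uniqueness theorem for Laplace transforms: two measures on a
Euclidean space coincide if their Laplace transforms are finite and equal
on a non-empty open set.

\begin{lemma}\label{lem:ratio}
  Fix $t\in(0,1)$ and put $M(E)=\prod_v\phi_t(r_v(E))$. If $E\supseteq
  E_0$ is decomposable, then
  \[
    \Ex\,e^{t[\hat l(E)-\hat l(E_0)]}=M(E)/M(E_0).
  \]
\end{lemma}

\begin{proof}
  Let $F$ be either $E$ or $E_0$, and let the data be drawn under any
  $\Theta$ in model $E_0$. Since $\Theta$ lies in model $F$, column $v$
  depends on the earlier columns, in the ordering of $F$, only through
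  $\X_{\pa(v)}$. Integrating out the columns from last to first, we get
  from (\ref{eq:sum}) and Lemma~\ref{lem:reg} that
  \[
    \Ex_\Theta\,e^{t[\hat l(F)-l_n(\Theta)]}=M(F).
  \]
  Scale Lebesgue measure $dx$ so that $\X$ has density
  $e^{l_n(\Theta)}$, and define $d\mu_F=M(F)^{-1}e^{t\hat l(F)}\,dx$. The
  last identity becomes
  \[
    \int e^{-(1-t)n\,\trace(S\Theta)/2}\,d\mu_F=(\det\Theta)^{-(1-t)n/2},
  \]
  and the right side does not depend on $F$. Let $T$ be the vector of
  entries of $S$ on the diagonal and on $E_0$. Then $\trace(S\Theta)$ is
  a linear form in $T$, whose coefficients fill an open subset of
  $\mathbb R^{p+|E_0|}$ as $\Theta$ varies in model $E_0$. By uniqueness
  of Laplace transforms, $\mu_E$ and $\mu_{E_0}$ have the same image
  under $T$.

  Now $e^{l_n(\Theta_0)-t\hat l(E_0)}$ is a non-negative function of $T$,
  so it has the same integral under $\mu_E$ and $\mu_{E_0}$. These two
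  integrals are $\Ex\,e^{t[\hat l(E)-\hat l(E_0)]}/M(E)$ and $1/M(E_0)$.
\end{proof}

The last lemma compares $\Theta_0$ with a single, fixed alternative.

\begin{lemma}\label{lem:aff}
  If a non-random positive definite matrix $\Theta$ vanishes on $k$ edges
  of $E_0$, then
  \[
    \Ex\,e^{[l_n(\Theta)-l_n(\Theta_0)]/2}\le e^{-\delta_k},\qquad
    \delta_k=\frac n{36}\min\{1,k\rho^2\}.
  \]
\end{lemma}

\begin{proof}
  Let $z_1,\dots,z_p>-1$ be the eigenvalues of
  $\Theta_0^{-1/2}(\Theta-\Theta_0)\Theta_0^{-1/2}$. In terms of the
  Frobenius norm, $\sum_i z_i^2\ge
  \|\Theta-\Theta_0\|_F^2/\lambda_{\max}^2\ge k\rho^2$. The expectation
  is a Gaussian integral, equal to
  \[
    \left[\frac{\det\Theta\,\det\Theta_0}
               {\det((\Theta+\Theta_0)/2)^2}\right]^{n/4}
    =\prod_i\left[1-\frac{z_i^2}{(2+z_i)^2}\right]^{n/4}
    \le\exp\Big(-\frac n{36}\sum_i\min\{1,z_i^2\}\Big),
  \]
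  where we used $|z|/(2+z)\ge\min\{1,|z|\}/3$ for $z>-1$. The last sum is
  at least $\min\{1,\sum_i z_i^2\}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:under}]
  Since $p=o(n)$, Lemma~\ref{lem:reg} gives $\phi_{1/2}(r)\le2^r$ for all
  $r\le p$. There are at most $p^r$ pairs $(v,A)$ with $|A|+1=r$. By
  Markov's inequality, outside an event of probability at most
  $\sum_{r\ge1}p^r2^rp^{-2r}=o(1)$, all pairs satisfy
  $G_{v,A}\le4(|A|+1)\log p$. Then (\ref{eq:sum}) gives
  \[
    \hat l(E)-l_n(\Theta_E)\le4(p+q)\log p
    \qquad\text{for all }E\in\mathcal E.
  \]

  Next, consider the sets $E\in\mathcal E$ with $k=|E_0\setminus E|\ge1$.
  There are at most $p^{2q}$ of them, and $\delta_k\ge n\rho^2/36$. By
  Lemma~\ref{lem:aff} and Markov's inequality, outside an event of
  probability at most $p^{2q}e^{-n\rho^2/72}=o(1)$, they all satisfy
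  $l_n(\Theta_0)-l_n(\Theta_E)>\delta_k$. The two bounds and
  (\ref{eq:cond}) give
  \[
    l_n(\Theta_0)-\hat l(E)>\delta_k-4(p+q)\log p\ge\delta_k/2.
  \]

  It remains to check that $ka\le\delta_k$. By (\ref{eq:cond}) and
  (\ref{eq:logn}) we have $a=o(n\rho^2)$. Also $ka\le|E_0|\,a=o(n)$,
  because $|E_0|\,a$ is $O(q\log p)$ when $p\ge n^{1/4}$ and
  $O(\sqrt n\log n)$ otherwise. Hence $ka=o(\delta_k)$, uniformly in $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:over}]
  Each row of $\Theta_0$ has Euclidean norm at most $\lambda_{\max}$, so
  every node has degree at most $\rho^{-2}$ in $E_0$. Let
  $E\in\mathcal E$ consist of $E_0$ and $m\ge1$ further edges. For $F=E$
  and for $F=E_0$ we then have $r_v(F)\le1+\rho^{-2}+m\le3m\rho^{-2}$,
  and so
  \[
    \frac1n\sum_v r_v(F)^2\le m\,\frac{3(p+q)}{n\rho^2}=m\cdot o(1),
  \]
  uniformly in $E$. Fix $t\in(0,1)$ with $t(2+\gamma_0)>2$. Since
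  $\sum_v r_v(E)-\sum_v r_v(E_0)=m$, Lemmas~\ref{lem:reg}
  and~\ref{lem:ratio} give
  \[
    \Ex\,e^{t[\hat l(E)-\hat l(E_0)]}
    =(1-t)^{-m/2}e^{m\cdot o(1)}\le(1-t)^{-m}.
  \]
  For each $m$ there are at most $p^{2m}$ such sets $E$. By Markov's
  inequality, the probability that some $E$ has
  $\hat l(E)-\hat l(E_0)\ge(2+\gamma_0)m\log p$ is at most
  \[
    \sum_{m\ge1}\left(\frac{p^{\,2-t(2+\gamma_0)}}{1-t}\right)^m
    \longrightarrow0.\qedhere
  \]
\end{proof}

\end{document}
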